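\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\boH}{{\mathbf H}}
\newcommand{\boR}{{\mathbf R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\rel}{{\rm rel}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Direct image of logarithmic complexes]
{Direct image of logarithmic complexes\\ without Hodge modules}
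\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of M.~Saito's decomposition of the direct image of
the filtered logarithmic de Rham complex, for algebraic and analytic
projective morphisms and an arbitrary divisor on the base. From Hodge
theory we use only Deligne's $E_1$-degeneration and the classical theory
of the smooth fibers. Strictness of the direct image is obtained from a
semicontinuity argument and a translation in the cotangent bundle.
\end{abstract}
\maketitle

\centerline{Introduction}

\bigskip\noindent
Let $f:X\to S$ be a projective morphism, either of complex manifolds or of
smooth varieties over a field of characteristic zero. Suppose that $f$ is
smooth over $U=S\setminus D$, where $D$ is a divisor. The degree $i$
cohomology of the fibers forms a filtered bundle with connection
$(V^i,F)$ on $U$. Denote by $M^i$ its regular holonomic extension to $S$
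on which the local equations of $D$ are bijective. It carries the Hodge
filtration $F$ defined in [17], [18], which we recall in (2.2). When $D$
has normal crossings, denote by $\tV^i$ the extension of $V^i$ whose
residues have eigenvalues in $[0,1)$, see [6], with the filtration by
subbundles extending $F$, see [20]. Its logarithmic de Rham complex
$\DR_{\log}(\tV^i)$ is filtered by
$\Omega_S^q(\log D)\otimes F^{p-q}\tV^i$. We prove the main theorem
of [19].

\para{Theorem 1} (M.~Saito). {\it Suppose that $Y=f^*D$ has normal
crossings, and set $F^p\Omega_X^\bullet(\log Y)=\Omega_X^{\ge p}(\log Y)$.
Then $\boR f_*(\Omega_X^\bullet(\log Y),F)$ admits a split increasing
filtration $L$, and in the filtered derived category
$$
\aligned
\boR f_*(\Omega_X^\bullet(\log Y),F)&\simeq
\textstyle\bigoplus_i(\DR(M^i),F)[-i]&&\text{noncanonically,}\\
\Gr^L_i\boR f_*(\Omega_X^\bullet(\log Y),F)&=
(\DR(M^i),F)[-i]&&\text{canonically.}
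\endaligned
$$
If $D$ has normal crossings too, both isomorphisms hold with
$\DR_{\log}(\tV^i)$ in place of $\DR(M^i)$.}

\medskip
In [19] this is deduced from the direct image theorems for pure and mixed
Hodge modules [17], [18]. Those rest on an induction through nearby and
vanishing cycles, and on the asymptotic and $L^2$ theory of variations of
Hodge structure. We use none of this. From [17], [18] we take only the
definition of $F$ on $M^i$ and the formal dictionary between filtered
$\cD$-modules and filtered differential complexes. The main step is the
following statement, which we prove directly.

\para{Theorem 2.} {\it Let $f:X\to S$ be any projective morphism as in the
first sentence above, and $n=\dim S$. Let $Y\subset X$ and $D\subset S$ be
normal crossing divisors, possibly empty, with $f^{-1}(D)\subset Y$. Then
the filtered complex of right $\cD_S(\log D)$-modules
$$
K_D=\boR f_*\bigl(\Omega_X^\bullet(\log Y)\otimes_{f^{-1}\cO_S}
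f^{-1}\cD_S(\log D)\bigr)
$$
is strict. At each point of the zero section of the logarithmic cotangent
bundle, $G^j=\cH^j\Gr^FK_D$ is zero or Cohen--Macaulay of dimension $n$.
A local equation of $D$ is a nonzerodivisor on $G^j$.}

\medskip
The idea is as follows. Locally on $S$, the Rees complex of $K_D$ has
differential $zd+\sum\xi_i\,du_i/u_i$. On a compactification of $X$, and
after a twist, the hypercohomology of such a complex has constant
dimension in $(z,\xi)$: by Deligne's theorem, its dimension at the origin
is attained on a Zariski dense set. We then translate $\xi$ by a closed
form whose pull-back vanishes only on one fiber of $f$. This makes the
contribution of that fiber a direct summand, and Theorem~2 follows.
Popescu's theorem reduces the analytic case to the algebraic one. Once
Theorem~2 is known, a residue calculation identifies the cohomology
sheaves, and the hard Lefschetz theorem extends from $U$ to $S$.

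Theorem~2 belongs to the circle of results usually derived from Hodge
modules; see [4] for a recent treatment of logarithmic lattices in that
theory. Without Hodge modules, local freeness and degeneration for relative
logarithmic complexes were proved by Steenbrink [21] over a disc, and by
Illusie, Kato and Nakayama [12] for exact log smooth morphisms. The closest
simplification known to us is Arapura's [2], which combines [12] with weak
semistable reduction to obtain Koll\'ar's decomposition of
$\boR f_*\omega_X$. We know of no earlier proof of the whole of Theorem~1
that avoids Hodge modules.

Several of our tools are borrowed. The comparison of de Rham and Higgs
cohomology in (1.3) is in the line of Green and Lazarsfeld [11] and Arapura
[1], and the use of generic characters is familiar from the Mellin
transform [9]. The local conclusion (1.5.1) is of Barannikov--Kontsevich
type. Sabbah [16] derived their theorem from Hodge modules, whereas we pass
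from twisted complexes to strictness. The device of splitting off a compact
part of the critical locus appears in [14, \S1.3]. The final splitting
argument is Deligne's [5], as it is in [19] and [2].

Section~1 contains the proof of Theorem~2. In Section~2 we determine the
cohomology sheaves and deduce Theorem~1.

\bigskip\bigskip
\centerline{\bf 1. Strictness of logarithmic direct images}

\para{1.1. Rees complexes.}
In this section the hypotheses are those of Theorem~2. The ring
$\cD_S(\log D)$ is generated by $\cO_S$ and the logarithmic vector fields.
Put $\cR_D=\bigoplus_pF_p\cD_S(\log D)z^p$ and $\cR=\cR_\emptyset$. We
identify filtered objects with their Rees modules. Thus setting $z=1$
forgets the filtration, and setting $z=0$ gives $\Gr^F$.

Take local coordinates $t_1,\dots,t_n$ centered at $o\in S$ with
$D=\{t_1\cdots t_k=0\}$. Set
$$
u_i=t_i\ \ (i\le k),\qquad u_i=1+t_i\ \ (i>k),\qquad
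\eta_i=du_i/u_i,\qquad \xi_i=zu_i\,\partial/\partial t_i .
$$
The $\eta_i$ are a basis of $\Omega^1_S(\log D)$, and the $\xi_i$ commute.
Pull-backs of functions and forms to $X$ are denoted by the same letters.
We have $K_D=\boR f_*C$, where
$C=\Omega_X^\bullet(\log Y)\otimes_{f^{-1}\cO_S}f^{-1}\cR_D$ has the right
$\cR_D$-linear differential
$$
\omega\otimes P\mapsto d\omega\otimes zP+
\textstyle\sum_i\eta_i\wedge\omega\otimes\xi_iP.
\leqno(1.1.1)
$$
It is graded by giving $z,\xi_i$ degree $1$ and $q$-forms degree $-q$.
Strictness means that $z$ is injective on every $\cH^jK_D$. Equivalently,
$\cH^jK_D\to G^j$ is surjective for every $j$.

The complex $C/zC$ is the Koszul complex of $\sum\xi_i\eta_i$. Since $f$ is
proper, $G^j$ is a coherent graded $\cO_S[\xi]$-module. On the logarithmic
cotangent bundle, it is supported in the set $\Lambda$ of pairs $(p,\xi)$
such that $\sum\xi_i\eta_i$, as a section of $\Omega^1_X(\log Y)$, vanishes
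at some point of $f^{-1}(p)$. Let $\fm\subset\cO_{S,o}[\xi]$ be the maximal
ideal of $(o,0)$. Associated primes of a graded module lie in $\fm$, so
$$
G^j_o\to G^j_\fm\ \text{ is injective.}
\leqno(1.1.2)
$$

\para{1.2. Reductions.}
Each graded component of $C$ is a finite extension of graded components of
$C/zC$. Hence each graded component of $\cH^jK_D$ is $\cO_S$-coherent, and
its formation commutes with field extension, \'etale localization and
analytification. For local assertions we may therefore work over $\bC$,
and assume that coordinates as above exist.

Locally on $S$ we may also assume that $Y$ has finitely many components
$Y_l$, all smooth. Indeed, this is achieved by a sequence $\pi:X'\to X$ of
blow-ups of strata, with $Y'=\pi^{-1}(Y)$. We have
$\pi^*\Omega^q_X(\log Y)=\Omega^q_{X'}(\log Y')$ and
$\boR\pi_*\cO_{X'}=\cO_X$, so $K_D$ does not change.

\para{1.3. The global input.}
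Let $\oX$ be a smooth complex projective variety and $\oY$ a simple normal
crossing divisor. Let $u_0,\dots,u_n$ be units on $\oX\setminus\oY$, and
$\eta_i=du_i/u_i$. For $\alpha\in\bR^{n+1}$ put
$E_\alpha=\lfloor\sum\alpha_i\,{\rm div}\,u_i\rfloor$. If $\alpha$ is
rational, the Hodge spectral sequence of
$$
\bigl(\Omega^\bullet_{\oX}(\log\oY)(E_\alpha),\
d+\textstyle\sum\alpha_i\eta_i\bigr)
\ \text{ degenerates at }E_1.
\leqno(1.3.1)
$$
This is Deligne's theorem [7] applied to a cyclic cover, see
[8, Theorem~3.2]. The connection here has finite monodromy and residues in
$[0,1)$.

\para{Lemma.} {\it Let $X\subset\oX$ be an open set on which the $u_i$ are
regular. There is a divisor $E$ supported in $\oY\setminus X$ such that the
hypercohomology of
$$
\cE=\bigl(\Omega^\bullet_{\oX}(\log\oY)(E)[z,s_0,\dots,s_n],\
zd+\textstyle\sum s_i\eta_i\bigr)
$$
is locally free of finite rank over $\bC[z,s_0,\dots,s_n]$ and commutes
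with every base change.}

\medskip\noindent{\it Proof.}
Choose a nonempty open set $W$ of small vectors in $\bR_{>0}^{n+1}$ on which
$E_\alpha$ is a constant divisor $E$. Its coefficient is zero along every
component meeting $X$. The complex $\boR\Gamma(\oX,\cE)$ is perfect. So the
dimension $h^j(z,s)$ of the $j$-th hypercohomology at a point
$(z,s)\in\bC^{n+2}$ is upper semicontinuous. Rescaling $q$-forms by
$\lambda^q$ shows that $h^j(\lambda z,\lambda s)=h^j(z,s)$ for
$\lambda\ne0$. Hence $h^j\le h^j(0,0)$ everywhere.

By (1.3.1), equality holds at $(\lambda,\lambda\alpha)$ for
$\alpha\in W\cap\bQ^{n+1}$. These points are Zariski dense, so the open set
$\{h^j<h^j(0,0)\}$ is empty. Thus all the $h^j$ are constant, and the
assertion follows from cohomology and base change. \qed

\para{1.4. Translation by a closed form.}
Return to (1.1), and shrink $S$ so that $o$ is the only common zero of the
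$t_i$. Put $X_o=f^{-1}(o)$. Take $g=\sum a_it_i^2$ with general
$a_i\in\bC$, and set
$$
u_0=1+g,\qquad \eta_0=du_0/u_0=\textstyle\sum_{i=1}^nc_i\eta_i .
$$
Note that $c_i(o)=0$. After shrinking $S$ again,
$$
\text{the section $\eta_0$ of $\Omega^1_X(\log Y)$ has no zero outside
$X_o$.}
\leqno(1.4.1)
$$
Indeed, a zero is a critical point of the restriction of $g$ to the stratum
$Z$ of $(X,Y)$ containing it, the open strata included. So $g$ is constant
on each irreducible component of the zero locus. By properness we can
discard the components not meeting $X_o$, and $g=0$ on the others. But by
the Bertini--Sard theorem, $0$ is a regular value of $g$ on each
$Z\setminus X_o$. This proves (1.4.1).

Put $s_i=\xi_i-c_i\in\cR_D$ for $1\le i\le n$. These elements commute,
because $\eta_0$ is closed. The monomials in $z,s_1,\dots,s_n$ are a left
$\cO_S$-basis of $\cR_D$. Substituting $\xi_i=c_i+s_i$ in (1.1.1) gives
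$$
C=\bigl(\Omega_X^\bullet(\log Y)[z,s_1,\dots,s_n],\
zd+\eta_0+\textstyle\sum_{i=1}^ns_i\eta_i\bigr).
\leqno(1.4.2)
$$
By (1.4.1), $\Lambda\cap\{s=0\}\subset\{(o,0)\}$. So $G^j_\fm/(s)G^j_\fm$
has finite length. We shall prove:
$$
\text{$K_D$ is strict at $o$, and $s_1,\dots,s_n$ is a regular sequence on
each $G^j_\fm$.}
\leqno(1.4.3)
$$
Every sequence is regarded as regular on the zero module. In particular,
(1.4.3) implies the Cohen--Macaulay assertion of Theorem~2.

\para{1.5. The algebraic case.}
Assume $S$ affine. By Hironaka's theorem, $X$ has a smooth projective
compactification $\oX$ such that $\oY=Y\cup(\oX\setminus X)$ is a simple
normal crossing divisor. Take $\cE$ as in (1.3). Put $I=(s_1,\dots,s_n)$ and
$$
A_{a,b}=\bC[z,s_1,\dots,s_n]/\bigl((z^a)+I^b\bigr)\qquad(a,b\ge1).
$$
Let $A$ be one of these algebras, and base change $\cE$ to $A$ by
$s_0\mapsto1$. By (1.4.2), the restriction of $\cE\otimes A$ to $X$ is
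$C\otimes A$. This complex is a finite extension of copies of
$(\Omega_X^\bullet(\log Y),\eta_0\wedge)$, so it is acyclic on
$X\setminus X_o$. Since $X_o$ is closed in $\oX$, the Mayer--Vietoris
sequence gives
$$
\boH^j(\oX,\cE\otimes A)=\boH^j(X,C\otimes A)\oplus
\boH^j(\oX\setminus X_o,\cE\otimes A),
$$
functorially in $A$. The lemma in (1.3) therefore implies:
$$
\gathered
\text{the $\boH^j(X,C\otimes A_{a,b})$ are finite free $A_{a,b}$-modules,}\\
\text{compatible with base change among the $A_{a,b}$.}
\endgathered
\leqno(1.5.1)
$$

Identify $G^j$ with its global sections, a finite module over the regular
ring $B=\cO(S)[\xi]$. Represent $\boR\Gamma(X,C/zC)$ by a bounded complex
of finite projective $B$-modules. Its reduction modulo $I^b$ computes
$\boR\Gamma(X,C\otimes A_{1,b})$. By the Artin--Rees lemma, the $I$-adic
completion of $G^j$ is
$$
\widehat G^j=\varprojlim_b\boH^j(X,C\otimes A_{1,b}).
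$$
It is finite free over $\bC[[s_1,\dots,s_n]]$ by (1.5.1). As $I\subset\fm$,
the $s_i$ form a regular sequence on $G^j_\fm$.

For strictness, consider the connecting morphism
$$
\beta_a:\boH^j(X,C/z^aC)\to\boH^{j+1}(X,z^aC/z^{a+1}C)=G^{j+1}.
$$
Its composite with the map to $\boH^{j+1}(X,C\otimes A_{1,b})$ factors
through the connecting morphism of
$$
0\to C\otimes A_{1,b}\buildrel{z^a}\over\longrightarrow
C\otimes A_{a+1,b}\to C\otimes A_{a,b}\to0,
$$
which is zero by (1.5.1). So the image of $\beta_a$ vanishes in
$\widehat G^{j+1}$, hence in $G^{j+1}_\fm$, and hence in $G^{j+1}_o$ by
(1.1.2). Thus every element of $G^j_o$ lifts successively to
$(R^jf_*(C/z^aC))_o$ for all $a$. In a fixed degree, $C=C/z^aC$ for
$a\gg0$. Therefore $(\cH^jK_D)_o\to G^j_o$ is surjective, and (1.4.3) is
proved in this case.

\para{1.6. The analytic case.}
We first realize $f$ as a transversal slice of an algebraic morphism.
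Shrink $S$ and embed $X$ in $\bP^N\times S$. By the relative GAGA theorem
[10], $X$ and the $Y_l$ come from closed subschemes of $\bP^N$ over
$\cO_{S,o}=\bC\{t\}$. At closed points, the algebraic and analytic local
rings have the same completion. So finitely many Zariski open sets cover
the scheme of $X$, on each of which:

\smallskip
(a) $X$ is defined by as many equations as its codimension, and each $Y_l$
by one further equation $y_l$;

(b) on $X$, the function $t_1\cdots t_k$ is a unit times a monomial in the
$y_l$.

\smallskip\noindent
Popescu's theorem [15] says that a regular homomorphism of noetherian rings
is a filtered colimit of smooth ones. Apply it to $\bC[t]\to\bC\{t\}$. The
schemes, the covering and the relations (a), (b) are finitely presented.
They therefore descend to subschemes $X_T$, $Y_T=\bigcup Y_{T,l}$ of
$\bP^N\times T$, where $t:T\to\bA^n$ is a smooth affine morphism. The
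homomorphism $\cO(T)\to\bC\{t\}$ is a germ of holomorphic section of $t$.
We identify $S$ with its image, and take analytic coordinates
$(t,w_1,\dots,w_m)$ on $T$ at $o$ with $S=\{w=0\}$. The restriction of
$(X_T,Y_T)$ over $S$ is $(X,Y)$.

At a point of $X_o$, those equations in (a) that vanish there have
independent differentials even on $\bP^N\times S$. So, after shrinking $T$,
the variety $X_T$ is smooth and $Y_T$ has simple normal crossings. By (b),
$Y_T$ contains the inverse image of $D_T=\{t_1\cdots t_k=0\}$. Thus (1.5)
applies to $(X_T,Y_T)\to(T,D_T)$. Moreover, over an analytic neighborhood
of $o$, the $dw_i$ are locally part of a basis of
$\Omega^1_{X_T}(\log Y_T)$. Let $\Omega^1_\rel$ be the quotient by them.

Over this neighborhood, the complex (1.1.1) for $T$ can be written as
$$
C_T=\bigl(\Omega^\bullet_{X_T}(\log Y_T)[z,\xi,\tau],\
zd+\textstyle\sum\xi_i\eta_i+\sum\tau_i\,dw_i\bigr),
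\qquad\tau_i=z\,\partial/\partial w_i .
$$
Put $C_\rel=(\Omega_\rel^\bullet[z,\xi],\,zd+\sum\xi_i\eta_i)$. Up to a
shift of grading, the map
$$
dw_1\wedge\dots\wedge dw_m\wedge{}:\ C_\rel[-m]\to C_T
\leqno(1.6.1)
$$
is a quasi-isomorphism, linear for the right action of $\cO_T[z,\xi]$. It
suffices to check this modulo $z$, where it expresses the exactness of the
Koszul complex in the variables $\tau_i$. Write $K_\rel$ for the direct
image of $C_\rel$, and $G^j_\rel$ for the cohomology of its reduction
modulo $z$. By (1.5), $K_\rel$ is strict at $o$, and $G^j_\rel=G_T^{j+m}$
is zero or Cohen--Macaulay of dimension $n+m$ at the origin. Here we may
localize over either $\cO_{T,o}[\xi]$ or $\cO_{T,o}[\xi,\tau]$, since the
module is graded and finite over both.

Over $w=0$, the support of $G^j_\rel$ lies in $\Lambda$. By (1.4), the
$n+m$ elements $w_1,\dots,w_m,s_1,\dots,s_n$ are then a system of
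parameters at the origin, and hence a regular sequence. As in (1.1.2), $w$
is also regular on the graded module $G^j_{\rel,o}$. Now
$C=C_\rel/(w)C_\rel$, and $w$ is regular on the terms of $C_\rel$. It
follows that
$$
G^j_o=G^j_{\rel,o}/(w)G^j_{\rel,o}.
$$
So $s$ is regular on $G^j_\fm$. The surjection $(\cH^jK_\rel)_o\to G^j_o$
factors through $(\cH^jK_D)_o$, so $K_D$ is strict at $o$. This proves
(1.4.3).

\para{1.7. Proof of Theorem 2.}
It remains to show that $t_1\cdots t_k$ is injective on $G^j_\fm$, see
(1.1.2). Let $Y_l$ be a component of $f^{-1}(D)$, and let $\mu_{il}$ be the
order of $t_i$ along it. Since $\eta_0$ has no pole, the residue of
$\sum\xi_i\eta_i=\eta_0+\sum s_i\eta_i$ along $Y_l$ is the nonzero linear
form $\sum_{i\le k}\mu_{il}s_i$. The product $Q(s)$ of these forms
therefore vanishes on the part of $\Lambda$ over $D$. So a power of $Q(s)$
kills the kernel of $t_1\cdots t_k$. By (1.4.3), each factor of $Q(s)$ is
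injective on $G^j_\fm$, and the kernel is zero. \qed

\bigskip\bigskip
\centerline{\bf 2. Cohomology sheaves and decomposition}

\para{2.1. Residues.}
In the situation of Theorem~2, suppose that $D=\{t=0\}$ is smooth, with
$t=t_1$. Set $z=1$, and put $N=\cH^jK_D$ and $\theta=t\,\partial/\partial t$.
Then, locally on $S$,
$$
\text{$N/Nt$ is killed by a polynomial in $\theta$ with roots in
$(-1,0]\cap\bQ$.}
\leqno(2.1.1)
$$

To see this, write $f^*D=\sum\mu_lY_l$. We have
$N/Nt\subset R^jf_*(C/Ct)$ and $Ct=C(-f^*D)$. Going from $0$ to $f^*D$ one
component at a time, we filter $C/Ct$ with quotients $C(-E)/C(-E-Y_l)$,
where the coefficient $e$ of $Y_l$ in $E$ satisfies $0\le e<\mu_l$. On such
a quotient, let $\iota$ be contraction with $y_l\,\partial/\partial y_l$,
which is a canonical logarithmic vector field along $Y_l$. We have
$\iota d+d\iota=e$, $\iota\eta_1=\mu_l$, and $\iota\eta_i=0$ for $i>1$. So
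$\iota$ is a homotopy from $e+\mu_l\theta$ to zero. Hence $\theta$ acts on
the direct images of this quotient as $-e/\mu_l$, and (2.1.1) follows.

\para{2.2. The case of an arbitrary divisor.}
From now on $f,D,Y$ are as in Theorem~1, and we may assume $X$ and $S$
connected. Let $K=K_\emptyset$ be the complex attached to
$(X,Y)\to(S,\emptyset)$. It is strict by Theorem~2. We claim that
$$
\cH^{n+i}K=\omega_S\otimes(M^i,F),
\leqno(2.2.1)
$$
with the usual convention
$F_p(\omega_S\otimes M^i)=\omega_S\otimes F^{-p-n}M^i$. This assertion, and
those of (2.3), can be checked over $\bC$ by (1.2).

Over $U$, (2.2.1) is the standard description of the Gauss--Manin
connection: as in (1.6.1), the complex $C$ reduces to
$\omega_U\otimes\Omega^\bullet_{X/U}[z]$, shifted by $n$. Without
filtrations, $\Omega_X^\bullet(\log Y)\otimes\cD_X$ is a resolution of
$\omega_X(*Y)[-\dim X]$, so $K$ is the $\cD$-module direct image of the
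latter. Projective direct images preserve regular holonomicity [3], [13].
A local equation $h$ of $D$ acts bijectively on
$\cO_X(*Y)\otimes f^{-1}\cD_S$, hence on the cohomology of $K$. This gives
(2.2.1) for the underlying $\cD$-modules.

We recall the definition of the Hodge filtration, see [17, 3.2.3] and
[18, \S2]. Let $i_h:S\to S'=S\times\bA^1$ be the graph of $h$. Let $t$ be
the last coordinate, $D'=\{t=0\}$, and $\jmath:S'\setminus D'\to S'$ the
inclusion. Put $\cM=i_{h+}(\omega_S\otimes M^i)$. The step $V_0\cM$ of the
Kashiwara--Malgrange filtration is the unique coherent
$\cD_{S'}(\log D')$-submodule that generates $\cM$ and satisfies (2.1.1).
The Hodge filtration on $M^i$ is the one whose direct image by $i_h$ is
$$
F_p\cM=\textstyle\sum_{a\ge0}
\bigl(V_0\cM\cap\jmath_*\jmath^{-1}F_{p-a}\cM\bigr)\,\partial_t^a .
\leqno(2.2.2)
$$
The right-hand side involves only the given filtration over $U$.

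To verify this formula for $\cH^{n+i}K$, consider
$f'=i_h\circ f:X\to S'$. Let $C'\subset C''$ be its Rees complexes for the
target pairs $(S',D')$ and $(S',\emptyset)$. Denote their direct images by
$K',K''$, and the corresponding Rees rings by $\cR'\subset\cR''$. Then
$K''=i_{h+}K$, and $i_{h+}$ is exact. By Theorem~2, $K'$ is strict and $t$
is injective on each $\Gr^F\cH^jK'$, hence on each $\cH^jK'$.

Put $\tau=z\partial_t$, and filter $\cR''$ by the left $\cR'$-modules
$\sum_{b\le a}\cR'\tau^b$. For $a\ge1$, right multiplication by $\tau^a$
identifies the $a$-th quotient with $\cR'/\cR't$. Since $t$ is a
nonzerodivisor on $\cO_X$, we get an exhaustive filtration $C''_a$ of $C''$
with
$$
C''_0=C',\qquad\tau^a:C'/C't\buildrel\sim\over\longrightarrow
C''_a/C''_{a-1}.
$$
The map $\cH^jK'\to R^jf'_*(C'/C't)$ is surjective, because $t$ is
injective on $\cH^{j+1}K'$. So a class in $R^jf'_*C''_a$ can be moved into
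the image of $R^jf'_*C''_{a-1}$ by subtracting some $v\tau^a$ with
$v\in\cH^jK'$. By induction, $\cH^jK''$ is the sum of the images of the
$(\cH^jK')\tau^a$.

Now take $j=n+i$, and let $(N,F)$ be the filtered module $\cH^jK'$. Give
$\cM$ the filtration coming from $K''$. The map $N\to\cM$ is a filtered
isomorphism off $D'$, and $N$ has no $t$-torsion. So $N\subset\cM$, and we
have just shown that
$$
F_p\cM=\textstyle\sum_{a\ge0}(F_{p-a}N)\,\partial_t^a .
$$
In particular $N$ generates $\cM$. It is coherent over $\cD_{S'}(\log D')$
by (1.1), so $N=V_0\cM$ by (2.1.1). Finally, $N/F_pN$ has no $t$-torsion,
since $\Gr^FN$ has none. Hence $F_pN=N\cap\jmath_*\jmath^{-1}F_p\cM$. This
proves (2.2.2), and with it (2.2.1).

\para{2.3. The normal crossing case.}
Suppose that $D$ has normal crossings, and apply Theorem~2 to $K_D$. Over
$U$, the graded module $G^{n+i}$ is $\omega_U\otimes\Gr^FV^i$, which has
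only finitely many nonzero components. It has no sections supported in
$D$, so the same is true over $S$. Thus $G^{n+i}$ is $\cO_S$-coherent.
Being zero or Cohen--Macaulay of dimension $n$, it is locally free.

Therefore $\cH^{n+i}K_D$ is the tensor product of $\omega_S(D)$ with a
logarithmic extension of $V^i$, filtered by subbundles. (Here $D$ is taken
reduced.) Passing from right to left modules changes the sign of $\theta$.
So (2.1.1), applied at the smooth points of $D$, shows that the residues
have eigenvalues in $[0,1)$. Hence
$$
\cH^{n+i}K_D=\omega_S(D)\otimes(\tV^i,F).
\leqno(2.3.1)
$$

The Rees complex of $\DR_{\log}(\tV^i)\otimes_{\cO_S}\cD_S(\log D)$ is the
Spencer resolution of this module, with last term in degree $n$.
Consequently
$$
(\cH^{n+i}K_D)\otimes^{\mathbf L}_{\cR_D}\cR=
\bigl(\DR_{\log}(\tV^i)\otimes_{\cO_S}\cD_S,F\bigr)[n].
\leqno(2.3.2)
$$
This complex has cohomology only in degree $0$. Indeed, set $z=0$ and then
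filter by the finite grading of $\Gr^F\tV^i$. What remains is the locally
free module $\Gr^F\tV^i$ tensored with the Koszul complex of the regular
sequence $u_1\zeta_1,\dots,u_n\zeta_n$ in $\cO_S[\zeta]$, where $\zeta_i$
is the symbol of $\partial/\partial t_i$. The same argument with the $\xi_i$
proves the exactness of the Spencer resolution.

The projection formula gives $K=K_D\otimes^{\mathbf L}_{\cR_D}\cR$. It
follows that (2.3.2) is canonically $\cH^{n+i}K$. Applying the de Rham
functor and using (2.2.1), we get a canonical isomorphism in the filtered
derived category
$$
(\DR_{\log}(\tV^i),F)=(\DR(M^i),F).
\leqno(2.3.3)
$$

\para{2.4. Proof of Theorem 1.}
We work over the given base field, in the derived category of graded right
$\cR$-modules. Let $r=\dim X-n$. An $f$-ample line bundle has a Chern class
in $H^1(X,\Omega^1_{X,\rm cl})$, where $\Omega^1_{X,\rm cl}$ is the sheaf of
closed $1$-forms. Wedge product with a closed $1$-form anticommutes with
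(1.1.1). So this class defines a morphism
$$
\ell:K\to K(1)[2],
$$
where $(1)$ denotes the appropriate shift of grading. Over $U$, the
classical hard Lefschetz theorem shows that $\ell^a:V^{r-a}\to V^{r+a}$ is
a filtered isomorphism, up to the shift by $a$. Then
$\ell^a:M^{r-a}\to M^{r+a}$ is an isomorphism, since its kernel and
cokernel are coherent $\cD$-modules supported in $D$ on which $h$ is
bijective. It is a filtered isomorphism by (2.2.2). With $c=\dim X$, we
obtain
$$
\ell^a:\cH^{c-a}K\buildrel\sim\over\longrightarrow\cH^{c+a}K(a)
\qquad(a\ge0).
$$

We now follow Deligne [5]. For a graded $\cR$-module $P$, consider the
spectral sequence
$$
E_2^{p,q}=\textstyle\bigoplus_m\Ext^p(P,\cH^qK(m))\Rightarrow
\bigoplus_m\Ext^{p+q}(P,K(m)),
$$
on which $\ell$ acts. Suppose that $\rho\ge2$ and $E_\rho=E_2$. A primitive
class $x\in E_\rho^{p,c-a}$ is killed by $\ell^{a+1}$, whereas $\ell^{a+1}$
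is injective on $E_\rho^{p+\rho,c-a-\rho+1}$. So $d_\rho x=0$, and
$d_\rho=0$ by the Lefschetz decomposition. Taking $P=\cH^qK$, we can thus
lift the identity of $P$ to a morphism $\cH^qK[-q]\to K$. Hence
$$
K\simeq\textstyle\bigoplus_q\cH^qK[-q],
\leqno(2.4.1)
$$
and this splits the filtration of $K$ by canonical truncations.

Finally apply the de Rham functor for right modules, with values in the
derived category of filtered differential complexes [17, 2.1--2.3]. It
sends $\cD_S$ to $\cO_S$, hence $K$ to
$\boR f_*(\Omega_X^\bullet(\log Y),F)$, and it sends
$\omega_S\otimes M^i$ to $\DR(M^i)[n]$. Define $L_i$ by applying it to
$\tau_{\le n+i}K$. Then (2.2.1) gives the canonical isomorphisms for
$\Gr^L_i$, and (2.4.1) gives the splitting. When $D$ has normal crossings,
the remaining assertions follow from (2.3.3). \qed

\para{2.5. Remarks.}
(i) The nilpotent orbit theorem [20] was not used. In (2.3) we proved anew,
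for these geometric variations, that $F$ extends to subbundles of $\tV^i$.
Likewise (2.3.3) proves for them the comparison [18, 3.11] on which [19]
relies.

\smallskip
(ii) Popescu's theorem is needed only for analytic morphisms. The argument
of (1.6) uses projectivity, and we make no claim about proper K\"ahler
morphisms.

\begin{thebibliography}{21}
\bibitem{1} D.~Arapura, Geometry of cohomology support loci for local
systems I, J.~Algebraic Geom. 6 (1997), 563--597.
\bibitem{2} D.~Arapura, Decomposition of direct images of logarithmic
differentials, arXiv:1304.2231.
\bibitem{3} A.~Borel et al., Algebraic $D$-modules, Academic Press, 1987.
\bibitem{4} D.~Davis and R.~Yang, Multivariate $V$-filtrations and the
Strong Monodromy Conjecture for hyperplane arrangements, arXiv:2605.25314.
\bibitem{5} P.~Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales, Publ. Math. IHES 35 (1968),
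107--126.
\bibitem{6} P.~Deligne, \'Equations diff\'erentielles \`a points singuliers
r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{7} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971),
5--57.
\bibitem{8} H.~Esnault and E.~Viehweg, Lectures on vanishing theorems,
DMV Seminar 20, Birkh\"auser, 1992.
\bibitem{9} O.~Gabber and F.~Loeser, Faisceaux pervers $\ell$-adiques sur
un tore, Duke Math.~J. 83 (1996), 501--606.
\bibitem{10} H.~Grauert and R.~Remmert, Bilder und Urbilder analytischer
Garben, Ann. of Math. 68 (1958), 393--443.
\bibitem{11} M.~Green and R.~Lazarsfeld, Higher obstructions to deforming
cohomology groups of line bundles, J.~Amer. Math. Soc. 4 (1991), 87--103.
\bibitem{12} L.~Illusie, K.~Kato and C.~Nakayama, Quasi-unipotent
logarithmic Riemann--Hilbert correspondences, J.~Math. Sci. Univ. Tokyo 12
(2005), 1--66.
\bibitem{13} M.~Kashiwara, The Riemann--Hilbert problem for holonomic
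systems, Publ. RIMS 20 (1984), 319--365.
\bibitem{14} T.~Mochizuki, A generalization of Barannikov--Kontsevich
theorem, arXiv:2508.18690.
\bibitem{15} D.~Popescu, General N\'eron desingularization and
approximation, Nagoya Math.~J. 104 (1986), 85--115; see also the Stacks
Project, Tag 07GC.
\bibitem{16} C.~Sabbah, On a twisted de Rham complex, Tohoku Math.~J. 51
(1999), 125--140.
\bibitem{17} M.~Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988),
849--995.
\bibitem{18} M.~Saito, Mixed Hodge modules, Publ. RIMS 26 (1990), 221--333.
\bibitem{19} M.~Saito, Direct image of logarithmic complexes and
infinitesimal invariants of cycles, arXiv:math/0506020.
\bibitem{20} W.~Schmid, Variation of Hodge structure: the singularities of
the period mapping, Invent. Math. 22 (1973), 211--319.
\bibitem{21} J.~Steenbrink, Limits of Hodge structures, Invent. Math. 31
(1976), 229--257.
\end{thebibliography}
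\end{document}
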